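\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title{Completeness of the r-map\\ with arbitrary subleading corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
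\maketitle

\begin{abstract}
\noindent
We determine which holomorphic corrections of order less than three to a cubic prepotential give complete projective special K\"ahler metrics. Apart from the completeness of the undeformed metric and the maximality of the domain, the only condition is one linear inequality: the correction must not increase the function $k$, where $-\log k$ is the K\"ahler potential. Positive definiteness of the metric follows from these conditions. In particular, every holomorphic function with non-negative imaginary part on a complete r-map space defines a complete deformation. The completeness theorem of Cort\'es, Dieterich and Mohaupt is the case of a constant function. We compute the exact completeness threshold for all polynomial corrections and for a one-instanton correction.
\end{abstract}

\tableofcontents

\section*{Introduction}

The supergravity r-map \cite{dWVP} starts from a projective special real manifold $\Hcal\subset\{h=1\}\subset\bR^n$, where $h$ is a cubic form. It produces the projective special K\"ahler metric with prepotential $-h$ on the tube $M=\bR^n+iU$ over the cone $U=\bR^{>0}\cdot\Hcal$. This metric is complete if $\Hcal$ is complete \cite{CHM}, and $\Hcal$ is complete if and only if it is closed \cite{CNS}. Cort\'es, Dieterich and Mohaupt applied their ASK/PSK-correspondence to the prepotentials $-h-2ic$, $c\in\bR$, and showed that completeness survives for $c<0$, see \cite[Theorem 6.2]{CDM}, whereas it is lost for $c>0$.

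In string theory the constant is only the first correction. It is followed by a series of exponential terms \cite{COGP}. The correspondence itself also allows more than a constant, namely imaginary translations, which produce linear and quadratic terms. Such terms in general destroy the invariance under $\bR^n$, which the proof in \cite{CDM} uses to reduce the problem to a Hessian metric on a subset of $U$. For general prepotentials there is the completeness theorem of Cort\'es, Dyckmanns and Suhr \cite[Theorem 7]{CDS}. It assumes that the metric is positive definite and that the manifold has a smooth compactification with non-degenerate Levi form.

In this paper we treat all corrections of order less than three at once. With a holomorphic function $F$ of $z=y+ix$ one associates
\[
 k=\tfrac12\,(x\cdot\p_x-1)\Im F,\qquad g=-\p\bar\p\log k .
\]
For $F=-h-2ic$ one finds $k=h(x)+c$. Suppose that $F$ is defined on a domain $D\subset\bC^n$ on which $k>0$, and that $F(tz)=-t^3h(z)+O(t^{3-\sigma})$ as $t\to\infty$, locally uniformly in $z\in M$, with $\sigma>0$. Our main result, Theorem \ref{thm:main}, states that $g$ is a complete Riemannian metric on $D$ if and only if
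\[
 \Hcal\text{ is complete},\qquad D\subset M,\qquad k\le h(x)\text{ on }D,\qquad k\to0\text{ at }\p D .
\]
These conditions involve only $F$ and its first derivatives. Nothing is assumed about the signature of $g$ or the regularity of $\p D$. The inequality $k\le h$ is the general form of the sign condition $c\le0$.

The two implications rest on different ideas. For the necessity we prove a sharp inequality between the period vectors at two points of a complete projective special K\"ahler manifold, see Theorem \ref{thm:twopoint}. Sending one point to infinity yields $k\le h$, much as the Schwarz--Pick lemma yields Julia's lemma. For the sufficiency we observe that on each complex line $y+\bC x$ the quotient $k/h$ is an axially symmetric harmonic function of six real variables. This rules out critical points of $k$ on its zero set and allows a continuity argument in complex dimension two. Higher dimensions reduce to this case because the matrix of the conical metric is real.

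As an application, Corollary \ref{cor:pick} shows that for complete $\Hcal$ the prepotential $-h+G$ gives a complete metric whenever $G$ is holomorphic on $M$ and $\Im G\ge0$. The half-line $c\le0$ is thus replaced by an infinite-dimensional convex cone. Examples \ref{ex:poly} and \ref{ex:inst} give exact thresholds, which show that there are complete deformations outside this cone as well. For instanton series we obtain an obstruction in Corollary \ref{cor:inst}: the large volume region can lie in a complete manifold only if $c<0$, or if $c=0$ and all instanton coefficients vanish.

\section{Preliminaries}

Let $V=\bC^{2n+2}$ carry the symplectic form $\Omega=\sum_{I=0}^n dZ^I\wedge dW_I$ and the Hermitian form $\la u,v\ra=-\frac i8\Omega(u,\bar v)$.

\begin{Def}
A holomorphic immersion of a connected complex $n$-manifold $\bar M$ into $P(V)$ is called \emph{positive Legendrian} if its local holomorphic lifts $\Phi$ satisfy $\Omega(\Phi,d\Phi)=0$ and $k:=\la\Phi,\Phi\ra>0$, and if the Hermitian form $g:=-\p\bar\p\log k$ is positive definite.
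\end{Def}

Such an immersion induces a projective special K\"ahler structure. Conversely, every simply connected projective special K\"ahler manifold with Riemannian metric arises in this way, uniquely up to $\mathrm{Sp}(\bR^{2n+2})$, see \cite{ACD}.

For a holomorphic function $F$ on a domain $D\subset\bC^n$ with coordinates $z=y+ix$ we put
\[
 k_F=\tfrac12\,(x\cdot\p_x-1)\Im F .
\]
This is real linear in $F$ and vanishes for real polynomials of degree at most two. We have $k_{-2ic}=c$, and $k_{-h}=h(x)$ for every real cubic form $h$. The map
\[
 \Phi=(Z,W),\qquad Z=(1,z),\qquad W=(2F-z\cdot\p F,\ \p F),
\]
satisfies $\Omega(\Phi,d\Phi)=0$ and $\la\Phi,\Phi\ra=k_F$. The cone over its image is the graph of $d\hat F$, where $\hat F=(Z^0)^2F(Z^1/Z^0,\dots,Z^n/Z^0)$. Where $k=k_F$ is positive we write $g=g_F=-\p\bar\p\log k$. If $g$ and $\Im\p^2F$ are non-degenerate, then $g$ is the metric assigned to $(dF,F)$ by the ASK/PSK-correspondence; in the notation of \cite{CDM}, $K+\Im f=-4k$. We do not require $\Im\p^2F$ to be non-degenerate.

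On the tangent space of the cone, $\la\cdot,\cdot\ra$ is the Hermitian extension of the real symmetric form $N=-\frac14\Im\p^2\hat F(1,z)$ on $\bR^{n+1}$. At the point $z$ we use the basis consisting of $e_0=(1,y)$ and the standard vectors $e_1,\dots,e_n$. Differentiating $\lambda^2F(y+v/\lambda)$ twice at $(\lambda,v)=(1,ix)$ gives
\begin{equation}\label{eq:N}
 N_{00}=k-\tfrac12\,x\cdot\p_xk,\qquad N_{0j}=\tfrac12\,\p_{y^j}k,\qquad N_{jl}=\tfrac14\,\p_{x^j}\p_{x^l}\Im F .
\end{equation}
If $k>0$, then $T_zD=\bC^{n+1}/\bC Z$ is identified with the $N$-orthogonal complement $Z^\perp$, on which $g=-N/k$. Thus $g>0$ if and only if $N$ has signature $(1,n)$, with one positive direction. In that case, splitting a real covector $\lambda$ with $\lambda(Z)\ne0$ according to $\bC Z\oplus Z^\perp$ yields
\begin{equation}\label{eq:dual}
 \Big|\p\log\frac{|\lambda(Z)|^2}{k}\Big|_g^2=1-\frac{k\,N^{-1}(\lambda,\lambda)}{|\lambda(Z)|^2}.
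\end{equation}

Throughout, $h$ is a real cubic form on $\bR^n$, and $\Hcal$ is a connected component of the set of points of $\{h=1\}$ at which $-\p^2\log h$ is positive definite. We put $U=\bR^{>0}\cdot\Hcal$ and $M=\bR^n+iU$.

\begin{Prop}[{\cite[Section 1.3 and Theorem 2.5]{CNS}}]\label{prop:cns}
The projective special real manifold $\Hcal$ is complete if and only if it is closed in $\bR^n$. In that case $U$ is a convex cone whose closure contains no line, and $h^{1/3}$ is concave on $U$ and vanishes on $\p U$.
\end{Prop}

\begin{Def}\label{def:corrected}
Let $F=-h+G$ be holomorphic on a domain $D\subset\bC^n$, with $k_F>0$ on $D$. We call $(D,F)$ a \emph{corrected cubic prepotential} if for every compact $K\subset M$ there is $\sigma>0$ such that
\[
 tK\subset D\ \text{ for large }t,\qquad \sup_{z\in K}|G(tz)|=O(t^{3-\sigma})\quad(t\to\infty).
\]
We call it \emph{admissible} if, in addition,
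\begin{enumerate}
\item $\Hcal$ is complete,
\item $D\subset M$ and $k_F(y+ix)\le h(x)$ on $D$,
\item $k_F$ tends to zero at every point of the boundary $\p D\subset\bC^n$.
\end{enumerate}
\end{Def}

By Cauchy's estimates, $t^{-3}F(tz)\to-h(z)$ with all derivatives, locally uniformly on $M$. The letters $C,C_0,c_0,\dots$ will denote positive constants.

\section{Two-point estimates on complete projective special K\"ahler manifolds}

In this section $\bar M\to P(V)$ is a positive Legendrian immersion with complete metric $g$ and distance function $d$.

\subsection{The cubic form and a gradient bound}

We recall the structure equations of special geometry \cite{St,Fr}. Let $L_p=\bC\Phi(p)$ and let $E_p$ be its orthogonal complement in the tangent space of the cone. The decomposition
\begin{equation}\label{eq:hodge}
 V=L_p\oplus E_p\oplus\bar E_p\oplus\bar L_p
\end{equation}
is orthogonal, and the summands are definite with signs $+,-,+,-$. Reversing the negative signs defines a norm $\|\cdot\|_p$. A unit vector in $L_p$ identifies $E_p$ isometrically with $T_p\bar M$. Along a curve with velocity $w$, a parallel unit section $\Phi$ of $L$ and a parallel section $e$ of $E$ satisfy, as $V$-valued functions,
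\begin{equation}\label{eq:structure}
 \dot\Phi=w,\qquad \dot e=g(e,w)\Phi+\Xi(w,e),\qquad \Xi(w,e)\in\bar E .
\end{equation}
The cubic form $\Xi$ is a holomorphic section of $S^3T^*\bar M\otimes L^{-2}$. In terms of a prepotential, $|\Xi|$ is a fixed multiple of $|\p^3F|_g/k$. In a unitary frame the curvature is
\[
 R_{i\bar jl\bar m}=-\delta_{ij}\delta_{lm}-\delta_{im}\delta_{lj}+\sum_r\Xi_{ilr}\overline{\Xi_{jmr}} .
\]
The following estimate is of the type introduced by Lu \cite{Lu}, see also \cite{LS}.

\begin{Lem}\label{lem:cubic}
We have $|\Xi|^2\le n(n+3)/3$. Hence the curvature is bounded, and $\|v\|_q\le e^{Cd(p,q)}\|v\|_p$ for all $v\in V$, with constants depending only on $n$.
\end{Lem}

\begin{proof}
The Ricci tensor is $S-(n+1)g$, where $S_{i\bar j}=\sum\Xi_{ilr}\overline{\Xi_{jlr}}\ge0$, and the curvature of $L$ is $g$. Bochner's inequality for the holomorphic section $\Xi$ gives, where $f=|\Xi|^2=\operatorname{tr}S$ is positive,
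\[
 \operatorname{tr}_g\p\bar\p\log f\ \ge\ 2n-3(n+1)+3\,\frac{\operatorname{tr}S^2}{f}\ \ge\ \frac3nf-(n+3).
\]
On a complete manifold with Ricci curvature bounded below, a smooth function $f\ge0$ with $\Delta f\ge\alpha f^2-\beta f$, $\alpha,\beta>0$, satisfies $f\le\beta/\alpha$, see \cite{CY}. This proves the bound. The rest follows from the curvature formula and \eqref{eq:structure}.
\end{proof}

\begin{Lem}\label{lem:grad}
There is a constant $\Lambda_n$, depending only on $n$, with the following property. If $v\in V$ is real and $\la\Phi,v\ra$ has no zero on $\bar M$, then $|\p\log(|\la\Phi,v\ra|^2/k)|_g\le\Lambda_n$.
\end{Lem}

\begin{proof}
Choose a unit vector $\Phi_0\in L_p$ and put $\alpha=\la\Phi_0,v\ra$. Let $e\in E_p$ be a unit vector for which $\la e,v\ra$ is real and maximal. The quantity to be estimated at $p$ is $\la e,v\ra/|\alpha|$. We may assume $\la e,v\ra=1\ge|\alpha|$. Since $v$ is real, $\|v\|_p\le2$.

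For $\zeta\in\bC$, $|\zeta|\le1$, transport $\Phi_0$ parallelly along the radial geodesic to $\exp_p(\zeta e)$ and call the result $\Phi_\zeta$. By \eqref{eq:structure} and Lemma \ref{lem:cubic},
\[
 |\la\Phi_\zeta,v\ra-\alpha-\zeta|\le C|\zeta|^2,\qquad C=C(n)\ge1 .
\]
If $|\alpha|<1/(4C)$, then $\la\Phi_\zeta,v\ra$ has winding number one on $|\zeta|=1/(2C)$ and therefore has a zero. Hence $|\alpha|\ge1/(4C)$.
\end{proof}

\subsection{Comparison of two period vectors}

For unit vectors $P\in L_p$ and $Q\in L_q$ we define
\[
 a(p,q)=|\la Q,P\ra|^2,\qquad b(p,q)=|\la Q,\bar P\ra|^2 .
\]
Let $(Y_j)$ be a unitary basis of $E_q$ and put $a_1=\sum|\la Y_j,P\ra|^2$, $b_1=\sum|\la Y_j,\bar P\ra|^2$. Decomposing $P$ according to \eqref{eq:hodge} at $q$ gives
\begin{equation}\label{eq:ab}
 a_1-b_1=a-b-1 .
\end{equation}
We begin with a preliminary estimate. It is modelled on the acausality of complete spacelike surfaces in pseudo-hyperbolic spaces, compare \cite{LTW}.

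\begin{Lem}\label{lem:weak}
We have $a-b\ge\cosh^2d$ on $\bar M\times\bar M$, and $\bar M$ is simply connected.
\end{Lem}

\begin{proof}
Fix $p$ and consider $\psi=a-b$ as a function of $q$. By \eqref{eq:structure} and \eqref{eq:ab}, $\psi=1+d^2+O(d^3)$ near $p$. Where $\psi>1$,
\[
 |\p\psi|\ge\sqrt{aa_1}-\sqrt{bb_1}\ge\sqrt{(a-b)(a_1-b_1)}=\sqrt{\psi(\psi-1)} .
\]
Writing $\psi=\cosh^2r$, $r>0$, this says $|dr|\ge1$. The flow of $\operatorname{grad}r/|dr|^2$ increases $r$ at unit rate and has speed at most one, so it exists for all positive times.

For small $\e>0$ the component $B$ of $\{\psi\le\cosh^2\e\}$ containing $p$ is a closed ball. The union of $B$ and the forward orbits of $\p B$ is open. It is also closed, because it meets every sublevel set of $\psi$ in a compact set. So it equals $\bar M$. Thus $\bar M$ deformation retracts onto $B$, and $d(p,q)\le r(q)+\operatorname{diam}B$. Now let $\e\to0$.
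\end{proof}

\begin{Th}\label{thm:twopoint}
On $\bar M\times\bar M$ we have $a^{1/3}\ge1+b^{1/3}$.
\end{Th}

\begin{proof}
Put $\varphi=3\log(1+b^{1/3})-\log a$ and suppose that $\sup\varphi>0$. By Lemma \ref{lem:weak}, $e^\varphi\le(1+b^{1/3})^3/(1+b)$. So $\varphi$ is bounded above, and on the set $\{\varphi\ge\frac12\sup\varphi\}$ the function $b$ stays in a compact subset of $(0,\infty)$. On this set $\varphi$ is smooth and $a$, hence $d$, is bounded. Moreover, $d$ is bounded away from zero there, since $b=O(d^2)$ uniformly by Lemma \ref{lem:cubic}. Consequently $a-b-1$ is bounded away from zero.

We compute the derivatives of $\varphi$ in a direction $(X,Y)\in E_p\oplus E_q$. Use holomorphic curves $P(u)=P+uX+O(u^2)$ and $Q(u)=Q+uY+O(u^2)$ in the cone, and let $\theta=b^{1/3}/(1+b^{1/3})$. Then
\begin{equation}\label{eq:first}
 \p\varphi(X,Y)=\theta\,\frac{\la Y,\bar P\ra+\la Q,\bar X\ra}{\la Q,\bar P\ra}-\frac{\la Y,P\ra}{\la Q,P\ra}-\frac{\la X,Q\ra}{\la P,Q\ra}.
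\end{equation}
The function $\la Q(u),\overline{P(u)}\ra$ is holomorphic, and $3\log(1+b^{1/3})$ is a convex function of $\log b$ with derivative $\theta$. Hence the Levi form of $\varphi$ is at least
\begin{equation}\label{eq:second}
 \mathcal L(X,Y)=(\theta-1)(|X|^2+|Y|^2)-2\Re\Big(\frac{\la Y,X\ra}{\la Q,P\ra}-\frac{\la Y,P\ra\la Q,X\ra}{\la Q,P\ra^2}\Big).
\end{equation}

The manifold $\bar M\times\bar M$ is complete with bounded curvature. Omori's maximum principle \cite{Om}, applied to a smooth truncation of $\varphi$ from below, provides points $(p_j,q_j)$ at which $\varphi\to\sup\varphi$, $|d\varphi|\to0$ and $\operatorname{Hess}\varphi\le o(1)$. By real symplectic transformations we move a unitary frame adapted to \eqref{eq:hodge} at $p_j$ to a fixed frame. The adapted frames at $q_j$ then stay bounded, by Lemma \ref{lem:cubic}, and we pass to a convergent subsequence. In the limit we obtain two decompositions \eqref{eq:hodge}, still labelled $p$ and $q$, for which
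\[
 \varphi>0,\qquad b>0,\qquad a-b>1,\qquad \mathcal L\le0,
\]
and for which the right-hand side of \eqref{eq:first} vanishes identically. We show by linear algebra that this is impossible.

Choose the phases of $P$ and $Q$ such that $\la Q,P\ra=A>0$ and $\la Q,\bar P\ra=-B<0$. Then $Q=AP+B\bar P+X_1+\bar X_2$ with $X_1,X_2\in E_p$. Put $\tau=B/(\theta A)$. The vanishing of \eqref{eq:first} means
\[
 X_2=\tau X_1,\qquad \la Y,\bar P\ra=-\tau\la Y,P\ra\quad\text{for all }Y\in E_q .
\]
Let $\mu=|X_1|$. From $\la Q,Q\ra=1$ and \eqref{eq:ab} we get
\[
 (1-\tau^2)\mu^2=a-b-1=(1-\tau^2)a_1 .
\]
So $\tau<1$, $\mu>0$, and there is a unit vector $Y\in E_q$ with $\la Y,P\ra=\mu$. Put $X=X_1/\mu$, so that $\la Q,X\ra=-\mu$. The relations $\la Y,Q\ra=\la Y,\bar Q\ra=0$ read
\[
 A-\tau B+\la Y,X\ra+\tau\la Y,\bar X\ra=0,\qquad B-\tau A+\tau\la Y,X\ra+\la Y,\bar X\ra=0 .
\]
Therefore
\[
 (1-\tau^2)\frac{\la Y,X\ra}{A}=-(1+\tau^2-2\theta\tau^2),\qquad (1-\tau^2)\frac{\mu^2}{A^2}=1-\theta^2\tau^2-\frac1a .
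\]
We insert this in \eqref{eq:second} and use $\tau^2=\theta e^\varphi$ and $1/a=(1-\theta)^3e^\varphi$. The result is
\[
 \tfrac12(1-\tau^2)\,\mathcal L(X,Y)=(1-\theta)\big(\tau^2(2-\theta)-1\big)+\frac1a=(1-\theta)(e^\varphi-1)>0,
\]
a contradiction.
\end{proof}

\begin{rem}
For $n=1$ and $F=-z^3$ equality holds at all pairs of points, since $a^{1/3}=|z-\bar z'|^2/(4xx')$ and $b^{1/3}=|z-z'|^2/(4xx')$.
\end{rem}

\begin{Cor}\label{cor:julia}
Suppose that an open subset of $\bar M$ is given by a prepotential $F$ on $D\subset\bC^n$. Let $x'\in\Hcal$. Assume that $t^{-3}F(tz)$ is defined for large $t$ on a fixed neighbourhood of $ix'$ and converges there uniformly to $-h(z)$. Then
\[
 k(y+ix)^{1/3}\le\tfrac13\,dh_{x'}(x)\qquad\text{for all }y+ix\in D .
\]
\end{Cor}

\begin{proof}
At $q=itx'$ we have $k(q)=t^3+o(t^3)$, $W_0=-it^3+o(t^3)$ and $\p F=t^2dh_{x'}+o(t^2)$. For fixed $z\in D$ it follows that
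\[
 \Omega(\Phi(z),\Phi(q))=W_0\big(1+it^{-1}dh_{x'}(z)+o(t^{-1})\big).
\]
The same formula, with the same factor $W_0$, holds for $\overline{\Phi(z)}$ and $\bar z$. Theorem \ref{thm:twopoint} gives
\begin{align*}
 (k(z)k(q))^{1/3}&\le\tfrac14|\Omega(\overline{\Phi(z)},\Phi(q))|^{2/3}-\tfrac14|\Omega(\Phi(z),\Phi(q))|^{2/3}\\
 &=\tfrac t3\,dh_{x'}(x)+o(t).
\end{align*}
Divide by $t$ and let $t\to\infty$.
\end{proof}

\section{Restriction to complex lines}

Let $\bH=\{\zeta=\xi+i\eta\mid\eta>0\}$. For an open set $D\subset M$, $y\in\bR^n$ and $x\in U$ we call
\[
 S=\{\zeta\in\bH\mid y+\zeta x\in D\}
\]
a \emph{slice} of $D$. If $F$ is holomorphic on $D$, then $P(\zeta)=\Im F(y+\zeta x)$ is harmonic on $S$, and $k_F$ restricts to $k=\frac12(\eta P_\eta-P)$. Differentiation gives
\begin{equation}\label{eq:slice}
 \Delta k=\frac2\eta\,k_\eta,\qquad \frac2{\eta^2}\,(k_\xi\,d\eta-k_\eta\,d\xi)=d\Big(\frac{P_\xi}{\eta}\Big).
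\end{equation}
The first equation says that $\chi=k/\eta^3$ solves $\operatorname{div}(\eta^4\nabla\chi)=0$. Equivalently, $\chi(\xi+i|v|)$ is a harmonic function of $(\xi,v)\in\bR\times(\bR^5\setminus0)$, as in Weinstein's axially symmetric potential theory \cite{We}. We will say that a function on $\bH$ is \emph{(sub)harmonic in $\bR^6$} if this lift is. A \emph{truncated sector} is a set $\{|\xi|<\eta,\ \eta>R\}$.

\begin{Lem}\label{lem:PL}
A bounded function $\chi\ge0$ on $\bH$ which is subharmonic in $\bR^6$ and vanishes on a truncated sector is zero.
\end{Lem}

\begin{proof}
The axis $\bR\times0$ is polar, so the lift extends to a subharmonic function on $\bR^6$ with the same supremum. It vanishes on a truncated open cone. The mean value inequality on large balls gives $\chi\le(1-c_0)\sup\chi$, where $c_0>0$ is the solid angle fraction of that cone.
\end{proof}

\begin{Lem}\label{lem:topology}
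Let $k=k_F$ for a holomorphic function $F$ on an open set $S\subset\bH$ which contains a truncated sector. If $0<k\le C\eta^3$ on $S$ and $k\to0$ at $\p S\cap\bH$, then $S$ is connected and simply connected.
\end{Lem}

\begin{proof}
If a component of $S$ missed the sector, then $k/\eta^3$ on this component, extended by zero, would contradict Lemma \ref{lem:PL}.

Suppose that a Jordan curve in $S$ encloses a point outside $S$. For a small regular value $t>0$ of $k$ it then encloses a closed component $\Gamma$ of $\{k=t\}$. The integral over $\Gamma$ of the exact form in \eqref{eq:slice} is $\pm2\int_\Gamma\eta^{-2}|\nabla k|\,|d\zeta|\neq0$, which is absurd.
\end{proof}

In particular, all slices of an admissible prepotential are connected and simply connected. The next lemma extends the asymptotics of Definition \ref{def:corrected} to a region in which $|y|$ may be much larger than $|x|$.

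\begin{Lem}\label{lem:tangential}
Let $(D,F)$ be admissible, $F=-h+G$, and let $U''\subset U$ be a cone with compact base. There are exponents $2<m'<m<3$ with the following property. For every $C_0$, all sufficiently large $z=y+ix$ with $x\in U''$ and $|z|^m\le C_0|x|^3$ belong to $D$, and $\Im G(z)=O(|z|^{m'})$ for these $z$.
\end{Lem}

\begin{proof}
Extend $k$ by zero to $M$ and put $\delta=\min(1-k/h,\frac12)\ge0$. We first show that there are absolute constants $C,A$ such that
\begin{equation}\label{eq:harnack}
 \delta(y+ix)\le C\,T^A\,\delta(y+iTx)\qquad(T\ge1).
\end{equation}
We follow the classical proof of Harnack's inequality in the plane. On each line, $\delta$ is a locally Lipschitz weak supersolution of $\operatorname{div}(\eta^4\nabla\,\cdot\,)=0$ on $\bH$. So its minimum over a closed disc is attained on the boundary. The same is true of the maximum. Indeed, if $\delta<\frac12$ on the boundary circle, then the disc lies in the slice by Lemma \ref{lem:topology}, and $1-k/h$ is a solution there.

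Testing with $\rho^2/(\delta+\e)$, where $\rho$ is a cut-off function and $\e>0$, gives
\[
 \int\eta^4\rho^2|\nabla\log(\delta+\e)|^2\le4\int\eta^4|\nabla\rho|^2 .
\]
Hence the Dirichlet integral of $\log(\delta+\e)$ over $\{|\zeta-\zeta_0|<\eta_0/2\}$, $\eta_0=\Im\zeta_0$, is bounded by an absolute constant. By the Cauchy--Schwarz inequality in polar coordinates, so is its oscillation on some concentric circle of radius between $\eta_0/4$ and $\eta_0/2$. By the preceding paragraph the same bound holds on the enclosed disc. A vertical chain of such discs and the limit $\e\to0$ give \eqref{eq:harnack}.

Choose $\sigma\in(0,1)$ as in Definition \ref{def:corrected} for a compact neighbourhood of $\{|y|\le1,\ |x|=1,\ x\in U''\}$. Put $m'=3-\sigma/2$ and take $m\in(m',3)$ with $A(1-m/3)\le\sigma/2$. For $z$ as in the statement let $T=|z|/|x|=O(|z|^{1-m/3})$. At $y+iTx$ we have $\delta=O(|z|^{-\sigma})$ and $G=O(|z|^{3-\sigma})$. By \eqref{eq:harnack}, $\delta(y+itx)=O(|z|^{-\sigma/2})$ uniformly for $1\le t\le T$. For large $z$ these points therefore lie in $D$, and $k_G=-h\delta=O(|z|^{m'})$ there. It remains to integrate
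\[
 \frac{d}{dt}\,\frac{\Im G(y+itx)}{t}=\frac{2}{t^2}\,k_G(y+itx)
\]
from $1$ to $T$.
\end{proof}

\section{Completeness of the metrics associated with admissible prepotentials}

In this section $\Hcal$ is complete. Our aim is the pair of estimates
\begin{equation}\label{eq:E}
 \frac{|\p k(w)|^2}{k^2}\le\Lambda\,g(w,w),\qquad \frac{|\ell(w)|^2}{\ell(x)^2}\le\Lambda\,g(w,w),
\end{equation}
for all $w\in\bC^n$ and all real linear forms $\ell$ which are positive on $U$.

\begin{Lem}\label{lem:E}
Let $F$ be holomorphic on a domain $D\subset M$ on which $k=k_F>0$.
\begin{enumerate}
\item If $k\to0$ at $\p D$ and \eqref{eq:E} holds on $D$ for some $\Lambda>0$, then $g$ is Riemannian and complete.
\item If $g$ is Riemannian and complete, then \eqref{eq:E} holds with $\Lambda=4\Lambda_n^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The forms $\ell$ span $(\bR^n)^*$, so $g>0$. Along a curve of finite length each $\ell(z)$ has finite hyperbolic length in $\bH$, so the curve converges in $\bC^n$. Since $\log k$ stays bounded, the limit lies in $D$.

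(2) The functions $1$ and $\ell(z)-t$, $t\in\bR$, have no zero on $D$ and are constant multiples of $\la\Phi,v\ra$ for real vectors $v$. Lemma \ref{lem:grad} gives $|\p\log k|_g\le\Lambda_n$ and $|d\ell/(\ell-t)-\p\log k|_g\le\Lambda_n$. At a given point choose $t=\ell(y)$.
\end{proof}

\subsection{Boundary points in dimension two}

\begin{Lem}\label{lem:boundary}
Let $F$ be holomorphic on a domain $D\subset\bC^2$. Assume that $D_+=\{k_F>0\}$ is connected and that $g_F$ is Riemannian and complete on $D_+$. Let $p\in D$ satisfy $k_F(p)=0$ and $dk_F(p)\ne0$. If $N$ does not have signature $(1,2)$ at $p$, then there is a closed analytic curve $\Gamma\subset D$ through $p$ on which $k_F=0$ and on which $N$ nowhere has signature $(1,2)$.
\end{Lem}

\begin{proof}
Write $k=k_F$. By Lemma \ref{lem:weak}, for $q,q'\in D_+$,
\begin{equation}\label{eq:acausal}
 |\Omega(\Phi(q),\Phi(q'))|<8\,|\la\Phi(q),\Phi(q')\ra| .
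\end{equation}
The holomorphic function $\alpha=\la\Phi,\Phi(p)\ra$ satisfies $\alpha(p)=0$ and $d\alpha_p=\p k_p\ne0$. As $p\in\p D_+$, \eqref{eq:acausal} and Hurwitz's theorem show that $\alpha$ has no zero in $D_+$. Let $\Gamma$ be the irreducible component of $\{\alpha=0\}$ through $p$. Then $k\le0$ on $\Gamma$.

If $k$ vanishes on $\Gamma$ near $p$, it vanishes on all of $\Gamma$ by analyticity. The tangent planes of the cone over $\Phi(\Gamma)$ are then null for $N$. This excludes signature $(1,2)$ at the regular points of $\Gamma$, and hence at all of its points.

Otherwise we show that $N$ has signature $(1,2)$ at $p$. Expand $\Phi|_\Gamma=\sum_j\Phi_ju^j$ in a local parameter at $p$. The lowest homogeneous part of $k|_\Gamma=\sum\la\Phi_j,\Phi_l\ra u^j\bar u^l$ is non-positive and not zero. So it has even degree $2\nu$, and averaging over circles gives
\[
 \la\Phi_\nu,\Phi_\nu\ra<0,\qquad \la\Phi_j,\Phi_l\ra=0\quad(j+l<2\nu).
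\]
Since $dk_p\ne0$, the points of $\Gamma$ with $|u|\le r$ have distance $O(r^{2\nu})$ from $D_+$. Thus \eqref{eq:acausal} implies $\Omega(\Phi(u),\Phi(u'))=O(r^{2\nu})$ for $|u|,|u'|\le r$, that is,
\[
 \Omega(\Phi_j,\Phi_l)=0\quad(j+l<2\nu).
\]
The vectors $\Phi_0,\Phi_1$ are independent and lie in the Lagrangian tangent space $T$ of the cone. We have $\bar\Phi_0\notin T$, because $\p k_p\neq0$ means that $\la\cdot,\Phi_0\ra$ does not vanish on $T$.

Suppose $\nu\ge2$. Then the span $I$ of $\Phi_0,\Phi_1,\bar\Phi_0,\bar\Phi_1$ is isotropic of dimension at least three, hence Lagrangian in $\bC^6$. As $\nu+1<2\nu$, the vector $\Phi_\nu$ is $\Omega$-orthogonal to $I$ and therefore lies in $I=\bar I$. This gives $\la\Phi_\nu,\Phi_\nu\ra=0$, a contradiction.

So $\nu=1$ and $\Phi_1$ is a negative vector. Its orthogonal complement in $T$ is a plane containing the null vector $\Phi_0$, which is not in the kernel. This plane has signature $(1,1)$, and $T$ has signature $(1,2)$.
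\end{proof}

\subsection{A continuity argument}

\begin{Prop}\label{prop:two}
If $n=2$ and $(D,F)$ is admissible, then \eqref{eq:E} holds on $D$ with $\Lambda=4\Lambda_2^2$.
\end{Prop}

\begin{proof}
\emph{Step 1: a family of prepotentials.} Choose linear coordinates in which $U$ is the positive quadrant. For small $\e>0$ let
\[
 h'=h-\e(x^1+x^2)^3,\qquad U'=\{x\in U\mid h'(x)>0\}.
\]
On the segment $U\cap\{x^1+x^2=1\}$ the function $h^{1/3}$ is concave and tends to zero at both ends. So $h'$ has exactly two zeros there, both simple, and $U'$ is the convex cone between them. The binary cubic $h'$ thus has three distinct real linear factors. It is linearly equivalent to $\Re(x^1+ix^2)^3$, so $\p^2h'$ has signature $(1,1)$ at every $x\ne0$. Let $m'<m$ be given by Lemma \ref{lem:tangential} for a cone $U''$ whose interior contains $\overline{U'}\setminus0$.

The function
\[
 \phi(\zeta)=\int_\bR\Big(\frac1{t-\zeta}-\frac1t-\frac\zeta{t^2}-\frac{\zeta^2}{t^3}\Big)|t|^m\,dt=\int_\bR\frac{\zeta^3\,|t|^m}{t^3(t-\zeta)}\,dt
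\]
is holomorphic on $\bH$ and homogeneous of degree $m$, hence a multiple of $\zeta^m$. For $\upsilon=-k_\phi$ we find
\[
 \upsilon=\eta^3\int_\bR\frac{|t|^m\,dt}{|\zeta-t|^4},\qquad 3\upsilon-\eta\upsilon_\eta=4\eta^5\int_\bR\frac{|t|^m\,dt}{|\zeta-t|^6}.
\]
Integration over $|t-\xi|\le\eta$ alone bounds both from below by a multiple of $|\zeta|^m$. So $u(z)=\upsilon(z^1)+\upsilon(z^2)$ satisfies
\begin{equation}\label{eq:u}
 u\ge c_0|z|^m,\qquad 3u-x\cdot\p_xu\ge c_0|z|^m\qquad\text{on }M .
\end{equation}
Fix $\e'>0$. For $s\ge0$ define on $D$
\[
 F_s=F+\e(z^1+z^2)^3+\e'\big(\phi(z^1)+\phi(z^2)\big)+2is .
\]
We write $k_s,N_s,g_s$ for the associated objects, so that
\[
 k_s=k-\e(x^1+x^2)^3-\e'u-s=h'(x)+k_G-\e'u-s,
\]
and we put $D_s=\{z\in D\mid k_s>0\}$, $\Kcal_s=\{z\in D\mid k_s\ge0\}$. Since $k_G\le0$, the points of $\Kcal_s$ satisfy
\begin{equation}\label{eq:region}
 x\in U',\qquad \e'c_0|z|^m\le k\le h(x)\le C|x|^3 .
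\end{equation}
As $m<3$, both $|x|$ and $k$ are bounded away from zero on $\Kcal_s$. Because $k\to0$ at $\p D$, the set $\Kcal_s$ is closed in $\bC^2$.

\emph{Step 2: $D_s$ is connected, and $dk_s\ne0$ wherever $k_s=0$.} We have $t^{-3}k_s(tz)\to h'(x)$ locally uniformly on $M$. Hence Lemma \ref{lem:topology} applies to all slices of $D_s$ with $x\in U'$. It joins each point $y+ix\in D_s$ to $y+itx$ for large $t$. Two such points $y+itx$, $y'+itx'$ are joined by a segment in $D_s$ if $t$ is large. So $D_s$ is connected.

Now let $k_s(y+ix)=0$, and let $S'\subset S$ be the slices of $D_s$ and $D$ defined by $y$ and $x$. As $S$ is connected and $S'\neq\emptyset$, the Taylor series of $k_s|_S$ at $\zeta=i$ is not zero. By \eqref{eq:slice} its leading term is a harmonic polynomial. If its degree were at least two, there would be four short segments issuing from $i$ on which $k_s$ has the signs $+,-,+,-$ in cyclic order. Joining the two positive segments within $S'$, we would get a Jordan curve in $S'\cup\{i\}$ which encloses points with $k_s<0$. Its interior lies in $S$, since $S$ is simply connected. This contradicts the minimum principle for \eqref{eq:slice}.

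\emph{Step 3: behaviour at infinity.} Let $z\in\Kcal_s$ be large. The following estimates are uniform in $s\ge0$. By \eqref{eq:region}, Lemma \ref{lem:tangential} bounds the harmonic function $\Im G$ on a ball about $z$ of radius comparable to $|x|$. So its derivatives of order $j$ at $z$ are $O(|z|^{m'}|x|^{-j})$. From \eqref{eq:N}, \eqref{eq:u} and \eqref{eq:region} we obtain
\begin{align*}
 (N_s)_{00}&=-\tfrac12k_s+\tfrac12(3k_s-x\cdot\p_xk_s)\le-\tfrac12k_s-\tfrac14\e'c_0|z|^m,\\
 (N_s)_{0j}&=O\big(|z|^{m-1}+|z|^{m'}|x|^{-1}\big)=o\big(|z|^{m/2}|x|^{1/2}\big),\\
 (N_s)_{jl}-\tfrac14\p_j\p_lh'(x)&=O\big(|z|^{m-2}+|z|^{m'}|x|^{-2}\big)=o(|x|).
\end{align*}
Here we have used $m'<m$ and $|z|^{m-2}=O(|x|^{3-6/m})=o(|x|)$. In the basis $|(N_s)_{00}|^{-1/2}e_0$, $|x|^{-1/2}e_1$, $|x|^{-1/2}e_2$ the matrix of $N_s$ is therefore
\[
 \begin{pmatrix}-1&0\\0&\frac14\p^2h'(x/|x|)\end{pmatrix}+o(1).
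\]
Hence there is $R$, independent of $s$, such that on $\Kcal_s\cap\{|z|\ge R\}$ the form $N_s$ has signature $(1,2)$ and
\begin{equation}\label{eq:inverse}
 k_s\,|(N_s^{-1})^{00}|\le C,\qquad k_s\,|(N_s^{-1})^{jj}|\le C(x^j)^2\quad(j=1,2).
\end{equation}
For the last bound note that $k_s=O(|x|^3)$ and that $x^j$ is comparable to $|x|$ on $U'$.

\emph{Step 4: decreasing $s$.} Call $s\ge0$ \emph{good} if $N_s$ has signature $(1,2)$ on all of $\Kcal_s$. By Step 3 and the compactness of $\Kcal_0\cap\{|z|\le R\}$, all large $s$ are good and the good values form an open subset of $[0,\infty)$.

If $s$ is good, then \eqref{eq:inverse} holds on all of $\Kcal_s$, with a constant depending on $s$. At a given point apply \eqref{eq:dual} to the basis dual to $e_0,e_1,e_2$, whose values on $Z$ are $1,ix^1,ix^2$. This bounds the norms of $\p\log k_s$ and $dz^j/(ix^j)-\p\log k_s$ uniformly on $D_s$. By Lemma \ref{lem:E}(1), $(D_s,g_s)$ is complete. By Lemma \ref{lem:E}(2) it satisfies \eqref{eq:E} with the universal constant $4\Lambda_2^2$.

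Suppose now that all $s>s_*$ are good, where $s_*\ge0$. The universal estimate passes to the limit on $D_{s_*}=\bigcup_{s>s_*}D_s$. So $g_{s_*}$ is Riemannian and complete. By Step 2, Lemma \ref{lem:boundary} applies at every zero of $k_{s_*}$. If $s_*$ were not good, it would provide an analytic curve contained in $\Kcal_{s_*}$, hence closed in $\bC^2$, and contained in $\{|z|\le R\}$ by Step 3. But $\bC^2$ contains no compact analytic curve. So $s_*$ is good.

It follows that $s=0$ is good, and $F_0$ satisfies \eqref{eq:E} on $D_0$ with $\Lambda=4\Lambda_2^2$. Finally, at a fixed point of $D$, let $\e'\to0$ and then $\e\to0$.
\end{proof}

\subsection{Arbitrary dimension}

\begin{Th}\label{thm:sufficient}
If $(D,F)$ is admissible, then $g_F$ is Riemannian and complete.
\end{Th}

\begin{proof}
By Lemma \ref{lem:E} it suffices to prove \eqref{eq:E} with a uniform constant. Let $n\ge2$ and $z=y+ix\in D$. For a real $2$-plane $A\subset\bR^n$ containing $x$, restrict $F$ to $D\cap(y+A_\bC)$. This set is connected, by Lemma \ref{lem:topology} and the argument at the beginning of Step 2 above. The formation of $k$ commutes with the restriction, which is therefore admissible for the cubic $h|_A$ and the cone $U\cap A$. By Proposition \ref{prop:two}, \eqref{eq:E} holds at $z$ with $\Lambda=4\Lambda_2^2$ for all $w\in A_\bC$.

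In particular $g(x,x)>0$. So $N$ is non-degenerate on the real plane $\Pi=\operatorname{span}(\Re Z,\Im Z)\subset\bR^{n+1}$. Every $w\in Z^\perp$ can thus be written as $w=w_0+w_1+iw_2$, with $w_0\in\Pi_\bC\cap Z^\perp$ and real vectors $w_1,w_2\in\Pi^\perp$. Since $N$ is real and symmetric,
\[
 g(w,w)=g(w_0,w_0)+g(w_1,w_1)+g(w_2,w_2).
\]
Modulo $Z$, the vector $w_0$ is a multiple of $x$, and a real vector $te_0+(0,v)$ equals $v-itx$. So each $w_j$ belongs to one of the planes $A_\bC$. This proves \eqref{eq:E} with $\Lambda=12\Lambda_2^2$.

If $n=1$ we may assume $h=x^3$. Then $F(z^1)+z^1(z^2)^2$, on the domain $\{z^1\in D,\ k(z^1)>x^1(x^2)^2\}$, is admissible for the cubic $(x^1)^3-x^1(x^2)^2$ and the cone $\{x^1>|x^2|\}$. Apply Proposition \ref{prop:two} and restrict to $z^2=0$.
\end{proof}

\section{Application to the r-map}

\begin{Th}\label{thm:main}
Let $(D,F)$ be a corrected cubic prepotential. Then $g_F$ is a complete Riemannian metric on $D$, and hence a complete projective special K\"ahler metric, if and only if
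\begin{enumerate}
\item the projective special real manifold $\Hcal$ is complete,
\item $D\subset\bR^n+iU$ and $k_F(y+ix)\le h(x)$ on $D$,
\item $k_F$ tends to zero at $\p D$.
\end{enumerate}
\end{Th}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:sufficient}. Assume that $g=g_F$ is Riemannian and complete.

(1) Apply Lemma \ref{lem:cubic} at $itx$, $x\in\Hcal$, and let $t\to\infty$. With $g'=-\p^2\log h$ we obtain
\[
 |\p^3h(v_1,v_2,v_3)|^2\le C\,g'_x(v_1,v_1)\,g'_x(v_2,v_2)\,g'_x(v_3,v_3)
\]
for all $v_j\in\bR^n$, where $C$ depends only on $n$. This extends to $x\in\overline\Hcal$. At a point of $\overline\Hcal\setminus\Hcal$ the form $g'$ would have a null vector $v\ne0$. Then $\p^3h(v,\cdot,\cdot)=0$, and $h$ would be constant in the direction $v$, contradicting $g'>0$ on $\Hcal$. So $\Hcal$ is closed, and complete by Proposition \ref{prop:cns}.

(2) The closed convex set $\{x\in U\mid h(x)\ge1\}$ has boundary $\Hcal$. It is therefore the intersection of the half-spaces $\{dh_{x'}\ge3\}$, $x'\in\Hcal$. By Corollary \ref{cor:julia} it contains $k(z)^{-1/3}\Im z$ for every $z\in D$.

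(3) At $\p D\cap\p M$ the claim follows from (2). Define a bounded upper semicontinuous function $\chi$ on $M$ by
\[
 \chi(z)=\limsup_{D\ni z'\to z}\frac{k(z')}{h(\Im z')}\quad\text{for }z\in\p D,\qquad \chi(z)=0\quad\text{otherwise}.
\]
On each half-plane $y+\bH x$ it vanishes on a truncated sector. By Lemma \ref{lem:PL} it suffices to verify the local sub-mean value property in $\bR^6$ at a point where $\chi>0$. After a real affine change of $\zeta$, this point is $z=y+ix$.

Choose $z_j=y_j+ix_j\to z$ in $D$ realizing the upper limit. Let $S_j$ be the component containing $i$ of the slice defined by $y_j$ and $x_j$. It is closed in $D$, hence a complete projective special K\"ahler curve with prepotential $F(y_j+\zeta x_j)$. By Lemmas \ref{lem:cubic} and \ref{lem:weak} it has uniformly bounded curvature and is simply connected. By \eqref{eq:slice} its metric is
\begin{equation}\label{eq:curve}
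 \tfrac14\big(|\nabla\log\psi|^2-\eta^{-2}\big)\,|d\zeta|^2,\qquad \psi=k/\eta .
\end{equation}
In particular $|d\log\psi|_g>2$. Now $\psi(i)\ge c_0$ and $\psi\le C\eta^2$, uniformly in $j$. So the gradient line of $\psi$ starting at $i$ reaches $\{\eta\ge2\}$ after a uniformly bounded length. By Yau's Schwarz lemma \cite{Ya}, the Poincar\'e metric of $S_j$ is at most a constant multiple of $g$. Thus $S_j$ contains a point at bounded Poincar\'e distance and at Euclidean distance at least one from $i$. Koebe's growth and one-quarter theorems imply that all $S_j$ contain a fixed disc $B$ about $i$.

The restrictions of $k/h$ to $y_j+Bx_j$ are positive, bounded and harmonic in $\bR^6$. A subsequence converges smoothly on compact sets to a function $\chi_0$ of the same kind, with $\chi_0(i)=\chi(z)$. By \eqref{eq:curve}, for fixed $\zeta\in B$ the point $y_j+\zeta x_j$ stays at bounded distance from $z_j$. Since $g$ is complete, it leaves every compact subset of $D$, as $z_j$ does. So $y+\zeta x\in\p D$ and $\chi(y+\zeta x)\ge\chi_0(\zeta)$, with equality at $\zeta=i$. This proves the sub-mean value property.
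\end{proof}

\begin{rem}
The proof of necessity uses only $G(tz)=o(t^3)$ locally uniformly. The rate $t^{3-\sigma}$ enters through Lemma \ref{lem:tangential}. We do not know whether the conditions remain sufficient without a rate.
\end{rem}

\begin{Cor}\label{cor:pick}
Let $\Hcal$ be complete and let $G$ be any holomorphic function on $M$ with $\Im G\ge0$. Put $F=-h+G$. Then $D=\{z\in M\mid k_F>0\}$ is non-empty and connected, and $\Im\p^2F$ is non-degenerate on $D$. The ASK/PSK-correspondence maps $(dF,F)$ to a complete Riemannian projective special K\"ahler metric on $D$.
\end{Cor}

\begin{proof}
By Harnack's inequality $\Im G(itx)\le t\Im G(ix)$ for $t\ge1$, and hence $t^{-1}\Im G(tz)$ is locally uniformly bounded on $M$. The same then holds for $(\p G)(tz)$, so $G(tz)=O(t)$. On each line the Herglotz representation $\Im G(y+\zeta x)=\alpha\eta+\int\eta|\zeta-t|^{-2}d\mu(t)$, $\mu\ge0$, gives
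\[
 k_F(y+\zeta x)=\eta^3\Big(h(x)-\int_\bR\frac{d\mu(t)}{|\zeta-t|^4}\Big).
\]
So $k_F\le h$, and $k_F/h$ is non-decreasing along $t\mapsto y+itx$ with limit $1$. As before, two points $y+itx$, $y'+itx'$ with large $t$ are joined by a segment in $D$. Thus $D$ is connected, and Theorem \ref{thm:main} applies.

Finally, $N(x,x)=\frac12x\cdot\p_xk_F\ge\frac32k_F>0$ by \eqref{eq:N}. A form of signature $(1,n)$ is non-degenerate on every subspace containing a positive vector. On $0\times\bR^n$ it equals $-\frac14\Im\p^2F$.
\end{proof}

For $G=-2ic$, $c\le0$, this is the completeness statement of \cite[Theorem 6.2]{CDM}. By \cite[Theorem 5]{CHM}, the supergravity c-map turns each of the above metrics into a complete quaternionic K\"ahler metric in dimension $4n+4$.

In the two examples below $\Hcal$ is complete, $G$ is entire, and $D$ is the component of $\{z\in M\mid h(x)+k_G>0\}$ which contains $tz$ for all $z\in M$ and large $t$. Conditions (1) and (3) of Theorem \ref{thm:main} then hold automatically. So the metric is Riemannian and complete if and only if $k_G\le0$ on $D$.

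\begin{Ex}\label{ex:poly}
Up to real terms, which do not affect the metric, the general polynomial correction is $G=iq$, where $q$ is a real polynomial of degree at most two. This includes the imaginary translations mentioned in the introduction. Let $Q$ be the quadratic part of $q$ and $\mu=\inf_{\bR^n}q$. We claim that \emph{the metric is Riemannian and complete if and only if $\mu$ is finite and}
\[
 27\mu+\inf_{\Hcal}Q^3\ge0 .
\]
Indeed, $k_G=-\frac12(q(y)+Q(x))$. If $\mu=-\infty$, then from any point of $D$ we can move $y$ along a ray on which $q$ decreases to $-\infty$. We remain in $D$, and $k_G$ becomes positive.

Otherwise $Q\ge0$ and $\mu=q(y_0)$ for some $y_0$. For $x\in\Hcal$,
\[
 k_F(y+itx)\le k_F(y_0+itx)=t^3-\tfrac12Q(x)t^2-\tfrac12\mu .
\]
The minimum of the right-hand side over $t\ge0$ is $-(Q(x)^3+27\mu)/54$, attained at $t=Q(x)/3$. If it is positive for some $x$, then the ray $y_0+i\bR^{>0}x$ lies in $D$, and $k_G\to-\mu/2>0$ as $t\to0$. If it is non-positive for all $x$, then $t>Q(x)/3$ on $D$. There $-2k_G\ge\mu+Q(x)^3/9\ge0$.
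\end{Ex}

\begin{Ex}\label{ex:inst}
Let $G=-2ic+Ae^{i\beta(z)}$, where $A\in\bC$ and the real linear form $\beta$ is positive on $\overline U\setminus0$. Put $\kappa=\max_Uh/\beta^3$. Then \emph{the metric is Riemannian and complete if and only if}
\[
 c\le-\min_{r\ge0}\Big(\kappa r^3+\tfrac12|A|(1+r)e^{-r}\Big).
\]
To see this, note that $k_G\le\rho(\beta(x))$, where $\rho(r)=c+\frac12|A|(1+r)e^{-r}$ is non-increasing. Equality holds for all $x$ at a suitable $y=y_0$. If $\kappa r^3+\rho(r)\le0$ for some $r\ge0$, then $\beta(x)>r$ on $D$, and so $k_G\le\rho(r)\le0$ on $D$. Otherwise let $x$ maximize $h/\beta^3$. The ray $y_0+i\bR^{>0}x$ lies in $D$, and $k_G$ tends to $\rho(0)>0$ at its origin.
\end{Ex}

An instanton series need only converge over a part of $U$. Corollary \ref{cor:julia} still applies, and it restricts every complete extension, whether or not the extension has a global prepotential.

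\begin{Cor}\label{cor:inst}
Let $U_0\subset U$ be a non-empty open convex cone, and let $\mathcal B\subset\mathbb Z^n$ consist of vectors $\beta$ with $\beta\cdot x>0$ on $U_0$. Assume that
\[
 F=-h(z)-2ic+\sum_{\beta\in\mathcal B}A_\beta\,e^{2\pi i\beta\cdot z}
\]
converges absolutely and uniformly on $D=\bR^n+i\{x\in U_0\mid|x|>R\}$. If $F$ defines a projective special K\"ahler structure on $D$ which is isomorphic to an open subset of a complete Riemannian one, then $c\le0$ and
\[
 |A_\beta|\,(1+2\pi\beta\cdot x)\,e^{-2\pi\beta\cdot x}\le-4c\qquad(\beta\in\mathcal B,\ ix\in D).
\]
In particular, $c=0$ forces $F=-h$.
\end{Cor}

\begin{proof}
The domain $D$ is simply connected, so it lifts to the universal covering of the extension. The function $G=F+h$ is bounded. Corollary \ref{cor:julia} with $x'=h(x)^{-1/3}x$ gives
\[
 0\le-k_G=-c+\tfrac12\sum_\beta(1+2\pi\beta\cdot x)\Im\big(A_\beta e^{2\pi i\beta\cdot z}\big).
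\]
For fixed $x$ this is a non-negative function on $\bR^n/\mathbb Z^n$ with mean value $-c$. The moduli of its Fourier coefficients are bounded by the mean value.
\end{proof}

\begin{thebibliography}{COGP}

\bibitem[ACD]{ACD} D.~V. Alekseevsky, V. Cort\'es and C. Devchand, \emph{Special complex manifolds}, J. Geom. Phys. \textbf{42} (2002), 85--105.

\bibitem[COGP]{COGP} P. Candelas, X.~C. de la Ossa, P.~S. Green and L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nucl. Phys. B \textbf{359} (1991), 21--74.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CDM]{CDM} V. Cort\'es, P.-S. Dieterich and T. Mohaupt, \emph{ASK/PSK-correspondence and the r-map}, arXiv:1702.02400.

\bibitem[CDS]{CDS} V. Cort\'es, M. Dyckmanns and S. Suhr, \emph{Completeness of projective special K\"ahler and quaternionic K\"ahler manifolds}, arXiv:1607.07232.

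\bibitem[CHM]{CHM} V. Cort\'es, X. Han and T. Mohaupt, \emph{Completeness in supergravity constructions}, Commun. Math. Phys. \textbf{311} (2012), 191--213.

\bibitem[CNS]{CNS} V. Cort\'es, M. Nardmann and S. Suhr, \emph{Completeness of hyperbolic centroaffine hypersurfaces}, Comm. Anal. Geom. \textbf{24} (2016), 59--92.

\bibitem[dWVP]{dWVP} B. de Wit and A. Van Proeyen, \emph{Special geometry, cubic polynomials and homogeneous quaternionic spaces}, Commun. Math. Phys. \textbf{149} (1992), 307--333.

\bibitem[Fr]{Fr} D.~S. Freed, \emph{Special K\"ahler manifolds}, Commun. Math. Phys. \textbf{203} (1999), 31--52.

\bibitem[LTW]{LTW} F. Labourie, J. Toulisse and M. Wolf, \emph{Plateau problems for maximal surfaces in pseudo-hyperbolic spaces}, arXiv:2006.12190.

\bibitem[Lu]{Lu} Z. Lu, \emph{A note on special K\"ahler manifolds}, Math. Ann. \textbf{313} (1999), 711--713.

\bibitem[LS]{LS} Z. Lu and X. Sun, \emph{Weil--Petersson geometry on moduli space of polarized Calabi--Yau manifolds}, J. Inst. Math. Jussieu \textbf{3} (2004), 185--229.

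\bibitem[Om]{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem[St]{St} A. Strominger, \emph{Special geometry}, Commun. Math. Phys. \textbf{133} (1990), 163--180.

\bibitem[We]{We} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}
\end{document}
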